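\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rad}{rad}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Cohen-Lenstra statistics at large primes for sparse determinantal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
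\maketitle

\begin{abstract}
Fix $k\ge 3$. Let $A_n$ be a random $n\times n$ matrix whose rows are sums of $k$ standard basis vectors, sampled with weight equal to the squared determinant. For a fixed finite set of primes not dividing $2k$, the Sylow subgroups of the cokernel of $A_n$ are known to be asymptotically independent and Cohen-Lenstra distributed.

We show that this holds in total variation for all such primes up to $\exp(o(\log^2 n))$ at once, with a polynomial rate for the primes up to any fixed power of $n$. We also show that with high probability the Sylow subgroups at all large primes are simultaneously cyclic. In particular, for $k=3$ the part of the cokernel of order coprime to $6$ is cyclic with probability $0.9973\ldots+O(n^{-c})$.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge 3$ and write $[n]=\{1,\dots,n\}$. To a tuple $(x_1,\dots,x_k)\in[n]^k$ we attach the row vector $e_{x_1}+\dots+e_{x_k}\in\ZZ^n$. A list of $n$ tuples then gives a square matrix. We obtain $A_n$ by choosing such a list with probability proportional to the squared determinant of its matrix. The quotient of $\ZZ^n$ by the rows of $A_n$ is a finite abelian group, denoted by $\cok(A_n)$. Up to the order of the rows, this is the model introduced by M\'esz\'aros \cite{Mes} for $k=3$ and by Lee and Yu \cite{LY} for general $k$.

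Call a prime \emph{good} if it does not divide $2k$. Let $\Gamma_{n,p}$ be the $p$-Sylow subgroup of $\cok(A_n)$, and let $\Gamma_n$ be the direct sum of the $\Gamma_{n,p}$ over all good primes. The Cohen-Lenstra measure \cite{CL} on finite abelian $p$-groups is
\[\nu_p(G)=|\Aut(G)|^{-1}\prod_{j=1}^\infty(1-p^{-j}).\]
For a finite set $\mathcal P$ of primes, $\nu_{\mathcal P}$ is the law of the direct sum of independent groups with laws $\nu_p$, $p\in\mathcal P$. Total variation distance is denoted by $\dtv$. All implied constants depend only on $k$.

\begin{theorem}\label{thm1}
There is a $c=c(k)>0$ such that the following holds for all $n\ge2$ and $y\ge 3$. If $\mathcal P$ is the set of good primes $p\le y$, then
\begin{equation}\label{eqTV}
\dtv\Big(\bigoplus_{p\in\mathcal P}\Gamma_{n,p}\,,\,\nu_{\mathcal P}\Big)=O\left(n^{-c}+\exp\left(-c\,\frac{\log^2 n}{\log y}\right)\right).
\end{equation}
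Moreover,
\begin{equation}\label{eqcyc}
\PP(\Gamma_{n,p}\text{ is not cyclic for some good prime }p>y)=O(n^{-c}+y^{-3}).
\end{equation}
\end{theorem}

There is no upper bound on $p$ in \eqref{eqcyc}, so the theorem determines statistics that involve infinitely many primes.

\begin{corollary}\label{cor}
Uniformly over all sets $\mathcal P$ of good primes, finite or infinite,
\[\PP\Big(\bigoplus_{p\in\mathcal P}\Gamma_{n,p}\text{ is cyclic}\Big)=\prod_{p\in\mathcal P}\left(\Big(1+\frac1{p^2-p}\Big)\prod_{j=2}^\infty(1-p^{-j})\right)+O(n^{-c}).\]
For $k=3$, the probability that $\Gamma_n$ is cyclic tends to $0.9973\ldots$
\end{corollary}

For fixed $y$ and $k=3$, the convergence of the left hand side of \eqref{eqTV} to zero is the main theorem of \cite{Mes}. Lee and Yu \cite{LY} extended it to all $k$, and also to slowly growing $k$, again for a fixed finite set of primes. The restriction to good primes in \eqref{eqTV} is necessary. Indeed, $\ZZ/k\ZZ$ is always a quotient of $\cok(A_n)$, and for odd $k$ the group $\Gamma_{n,2}$ does not converge to $\nu_2$ by \cite[Theorem 1.3]{LY}.

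Like \cite{Mes,LY}, we follow Wood \cite{Wood} in working with surjective moments. We need them for groups of superpolynomial order, and we compute them after a small change of the measure.

\begin{theorem}\label{thm2}
There is a $c=c(k)>0$ such that for all large $n$ there exist a number $Q\ge\exp(c\log^2n)$ and a random finite abelian group $\Gamma_n^*$ with the following properties. First, $\dtv(\Gamma_n,\Gamma_n^*)=O(n^{-c})$. Second,
\begin{equation}\label{eqmom}
\EE|\Sur(\Gamma_n^*,G)|=1+O(n^{-c})
\end{equation}
uniformly over the finite abelian groups $G$ with $|G|\le Q$ and $\gcd(|G|,2k)=1$. Third,
\begin{equation}\label{eqlarge}
\PP\big(\text{the $p$-Sylow subgroup of $\Gamma_n^*$ is not cyclic for some }p>\sqrt Q\big)=O(n^{-c}).
\end{equation}
\end{theorem}

A sieve argument turns Theorem~\ref{thm2} into Theorem~\ref{thm1}, see Section~\ref{secsieve}. We do not know the largest $y$ for which the left hand side of \eqref{eqTV} tends to zero, see Remark~\ref{remark}.

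\subsection{A motivation: The whole cokernel}

The matrix $A_n$ was designed as a simpler relative of the boundary matrix of a random two dimensional determinantal hypertree. Kahle and Newman \cite{KN} conjectured Cohen-Lenstra statistics for the homology of these complexes, and Jung \cite{Jung} recently proved this for each fixed odd prime. In both models the order of the group can be exponential in the size of the matrix, and a theorem about finitely many primes cannot tell how often the group is cyclic.

For matrices with independent entries, that question was answered by Nguyen and Wood \cite{NW}, who allow as few as $n^{\varepsilon}$ nonzero entries per row on average. See \cite{NW2} for matrices with symmetries. Corollary~\ref{cor} is a result of this type for a bounded number of entries per row. The estimate \eqref{eqTV} is an analogue of the Kubilius model \cite{Kub} for the prime factors of a random integer.

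The difficulty is that a row of $A_n$ has at most $n^k$ possible values. It cannot be equidistributed in a group of larger order, so Laplace's method as used in \cite{Mes,LY} does not reach the groups in \eqref{eqmom}.

\subsection{Outline of the proof}

Theorem~\ref{thm2} is proved in three steps.
\begin{itemize}
\item Step 1: A column that occurs in only two rows can be eliminated by merging these rows. Doing this along trees of logarithmic size, we replace $A_n$ by a matrix with about $n^{1/20}$ \emph{long} rows. Each of them is a signed sum of order $\log n$ basis vectors. See Lemma~\ref{lemmaplant}.
\item Step 2: Let $M$ be the matrix of the other rows. We describe the kernel of $M$ modulo all good primes simultaneously. This reduces the problem to a small square matrix made of long rows. See Lemma~\ref{lemmareduction}.
\item Step 3: A long row lies in a typical subgroup with almost exactly the expected probability. A somewhat shorter row is noticeably more likely to lie in an exceptional subgroup than a long row is. This makes the total contribution of the exceptional subgroups negligible. See Section~\ref{secasy}.
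\end{itemize}

The comparison in Step 3 adapts the swapping method of Kahn, Koml\'os and Szemer\'edi \cite{KKS}, which rests on ideas of Hal\'asz \cite{Hal} and was applied to cokernels by Maples \cite{Map}. From \cite{NW} we take the idea of handling large primes by following only the few primes that divide a suitable nonzero minor.

\section{Preliminaries}

\subsection{Notation and parameters}

We may and do assume that $n$ is large in terms of $k$. Let $a$ be the largest integer with $a\equiv1\pmod{2(k-2)}$ for which
\[h=\frac{k(a^2-1)}{k-2}\le\frac{\log n}{10k}.\]
Put
\[K=ka^2,\qquad \ell=\frac{ka(a-1)}2,\qquad T=\lfloor n^{1/20}\rfloor,\qquad D=\lfloor T^{1/4}\rfloor,\qquad m=n-Th.\]
The integers $h$, $K$ and $\ell$ are of order $\log n$. From now on, \emph{with high probability} means with probability $1-O(1/T)$.

The coordinates of a tuple are called the \emph{terms} of the corresponding row, and they are counted with multiplicity. A row \emph{meets} a set $S$ of columns if it has a term in $S$. We write $\ker_pN$ for the right kernel of an integer matrix $N$ over $\FF_p$.

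\subsection{Integer matrices modulo primes}

\begin{lemma}\label{lemmaint}
Let $N$ be an integer matrix with at most $n$ columns, whose rows have $\ell^1$-norm at most $K$.
\begin{enumerate}[(a)]
\item There are fewer than $n^2$ primes $p$ for which the rank of $N$ over $\FF_p$ differs from its rank over $\mathbb Q$.
\item Let $\mathcal X$ be a nonempty finite set of integer rows of $\ell^1$-norm at most $K$. As $p$ runs over all primes, the set of elements of $\mathcal X$ that lie in the row space of $N$ modulo $p$ takes at most $n^3|\mathcal X|$ values.
\item If $N$ is square and nonsingular and its rows have $\ell^1$-norm at most $2$, then $N$ is invertible modulo every odd prime.
\end{enumerate}
\end{lemma}
\begin{proof}
The primes in (a) divide a fixed nonzero minor of maximal size, whose absolute value is at most $K^n$. For (b), apply (a) to $N$ and to the $|\mathcal X|$ matrices obtained by adding one row from $\mathcal X$. For every prime not excluded in this way, the set is the same as over $\mathbb Q$.

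For (c), suppose that $q\in\ker_pN$ has a coordinate $z\ne0$. Each equation of the system $Nq=0$ says $q_i=0$ or $q_i=\pm q_j$. Replace the coordinates equal to $\pm z$ by $\pm1$ and all others by $0$. This gives a nonzero integer null vector, a contradiction.
\end{proof}

\subsection{From the moments to the distribution}\label{secsieve}

A $\mathcal P$-group is a finite abelian group whose order has all its prime factors in $\mathcal P$. The next lemma is proved in the appendix.

\begin{lemma}\label{lemmasieve}
Let $y\ge3$, $Q\ge 1$ and $0\le\varepsilon\le1$. Let $\mathcal P$ be a set of odd primes $p\le y$, and let $\Gamma$ be a random $\mathcal P$-group. Suppose that $\big|\EE|\Sur(\Gamma,G)|-1\big|\le\varepsilon$ for all $\mathcal P$-groups $G$ with $|G|\le Q$. Then
\[\dtv(\Gamma,\nu_{\mathcal P})=O\left((\varepsilon+Q^{-1/4})\log^2y+Q^{-1/(8\log y)}\right).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm1} and Corollary~\ref{cor}, assuming Theorem~\ref{thm2}]
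We may replace $\Gamma_n$ by $\Gamma_n^*$ and decrease $c$ when needed. If $\log y>\log^2n$, then \eqref{eqTV} is trivial. Otherwise it follows from \eqref{eqmom} and Lemma~\ref{lemmasieve}, because $\log^2y\le\log^4n$.

For a good prime $p\le\sqrt Q$, the $p$-Sylow subgroup of $\Gamma_n^*$ is not cyclic with probability at most
\[\frac{\EE|\Sur(\Gamma_n^*,\FF_p^2)|}{|GL_2(\FF_p)|}=O(p^{-4}).\]
Summing over $y<p\le\sqrt Q$ and using \eqref{eqlarge} gives \eqref{eqcyc}.

For the corollary take $y=n$. The $\nu_p$-measure of the cyclic groups is $(1+p/(p-1)^2)\prod_{j\ge1}(1-p^{-j})$. This is the factor in the stated product, and it is $1-O(p^{-4})$.
\end{proof}

\section{Formulas for fixed $n$}

\subsection{Long rows}

The rows considered so far will be called \emph{short}. The \emph{long} row attached to a tuple $(x_1,\dots,x_K)$ is
\[e_{x_1}+\dots+e_{x_{K-\ell}}-e_{x_{K-\ell+1}}-\dots-e_{x_K}.\]
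Its signs add up to $ka$. Thus for both lengths $L\in\{k,K\}$, the square of the sum of the signs is $kL$. Consequently, if $V$ is a set of $v$ columns, then
\begin{equation}\label{eqcov}
\sum_{r\in V^L}r^\top r=Lv^{L-1}\Big(I+\frac{k-1}vJ\Big),
\end{equation}
where $I$ and $J$ are the identity matrix and the all ones matrix on $V$. A squared determinant is a quadratic form in each row. So \eqref{eqcov} has the following consequence.
\begin{quote}
$(*)$ Summing a squared determinant over the choices of one row in $V^K$ gives $a^2v^{K-k}$ times the sum over the choices of that row in $V^k$.
\end{quote}
By \eqref{eqcov} and the Cauchy-Binet formula, the normalizing constant of $A_n$ is
\[\Delta_n=n!\,k\,(kn^{k-1})^n.\]

Let $\widetilde A$ be the random $m\times m$ matrix given by $m-T$ short rows followed by $T$ long rows, where the list of tuples is chosen with probability proportional to the squared determinant.

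\begin{lemma}\label{lemmaplant}
We have $\dtv(\cok(A_n),\cok(\widetilde A))=O(1/T)$.
\end{lemma}
\begin{proof}
We first build a tree with signed vertices. Start with one positive vertex. In each step, choose a positive vertex of degree at most one and attach to it a new negative vertex, which has one or two new positive neighbours. Perform $a-1$ steps with two such neighbours and $(h-3(a-1))/2$ steps with one. The resulting tree has $h$ edges and maximum degree at most $3$. Adjacent vertices have opposite signs, and the signs add up to $a$. Give each vertex $k$ numbered slots, and let each edge occupy one slot at each of its endpoints. There remain $k(h+1)-2h=K$ free slots, and $\ell$ of them are at negative vertices.

A \emph{copy} of the tree in $A_n$ assigns distinct rows to the vertices and distinct columns to the edges. The slots of a vertex correspond to the terms of its row. We require that the column of an edge occurs in the two slots of that edge and as no other term of $A_n$.

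Given a copy, replace one of its rows by the signed sum of all its rows. The columns of the copy cancel, and we get the long row formed by the free slots. The other $h$ rows and the $h$ columns of the copy form, in a suitable order, a triangular block with ones on the diagonal. These columns now vanish outside of the block. So we can delete these $h$ rows and $h$ columns without changing the cokernel or the absolute value of the determinant.

Let $N_j$ be the number of ordered $j$-tuples of copies with disjoint sets of rows, and put $m_j=n-jh$. A matrix with such a $j$-tuple is described uniquely by the rows and columns used by the copies, together with a list of $m_j-j$ short and $j$ long rows on $m_j$ columns. Write $(n)_i$ for the falling factorial. By $(*)$, for $j\le T$ we have
\begin{align*}
\EE N_j&=(n)_{j(h+1)}\,(n)_{jh}\,\big(a^2m_j^{K-k}\big)^j\,\frac{\Delta_{m_j}}{\Delta_n}\\
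&=(n)_{j(h+1)}\,(kn)^{-jh}\,a^{2j}\Big(1-\frac{jh}n\Big)^{(k-1)n-jh}=\lambda^j\left(1+O\Big(\frac{j^2h^2}n\Big)\right),
\end{align*}
where $\lambda=a^2n(ke^{k-1})^{-h}$. The choice of $h$ gives $n^{4/5}\le\lambda\le n$. The same description shows that $\cok(\widetilde A)$ has the law of $\cok(A_n)$ under the measure with density $N_T/\EE N_T$.

A copy is determined by the row of any one vertex. So it shares a row with at most $(h+1)^2$ copies, itself included. Hence $N_1^2\le N_2+(h+1)^2N_1$, and therefore $\EE(N_1-\lambda)^2=O(h^2\lambda)$. By Chebyshev's inequality, $N_1\ge(1-T^{-2})\lambda$ with high probability. On this event,
\[N_T\ge\big(N_1-T(h+1)^2\big)^T\ge(1-O(1/T))\,\EE N_T.\]
The distance in the lemma is at most $\EE\max(0,1-N_T/\EE N_T)$, which is $O(1/T)$.
\end{proof}

\subsection{Two inequalities for $A_m$}

For $S\subset[m]$, let $j_i=j_i(S)$ be the number of rows of $A_m$ with exactly $i$ terms in $S$. The first inequality is a weighted variant of the computation of $\PP(A_nq=0)$ in \cite{Mes}.

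\begin{lemma}\label{lemmagen}
Let $0<s=|S|<m$, and let $X$ be binomial with parameters $k-1$ and $s/m$. For all $z_0,\dots,z_k>0$,
\[\EE\prod_{i=0}^kz_i^{j_i}\le e^{2k}\,(\EE z_{X+1})^s\,(\EE z_X)^{m-s}.\]
\end{lemma}
\begin{proof}
Put $w(r)=z_i$ if $r\in[m]^k$ has $i$ terms in $S$. By the Cauchy-Binet formula, the left hand side is
\[\frac{\det\big(\sum_rw(r)\,r^\top r\big)}{k(km^{k-1})^m}.\]
Let $x\in S$. The tuples with first term $x$ have total weight $m^{k-1}\EE z_{X+1}$. Those whose second term is also $x$ carry at most a fraction $1/s$ of this weight. So the diagonal entry at $x$ of the matrix in the numerator is at most $km^{k-1}(1+(k-1)/s)\,\EE z_{X+1}$. In the same way, the diagonal entry at $x\notin S$ is at most $km^{k-1}(1+(k-1)/(m-s))\,\EE z_X$. Now apply Hadamard's inequality.
\end{proof}

A set $\mathcal I\subset[m]^k$ is \emph{$\varepsilon$-sparse} if for each $i\in[k]$ and $x\in[m]$, at most $\varepsilon m^{k-1}$ of its elements have $i$th term $x$.

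\begin{lemma}\label{lemmasparse}
Fix $d$ row indices and condition on all the other rows of $A_m$. If $\mathcal I$ is $\varepsilon$-sparse, then the $d$ rows all lie in $\mathcal I$ with conditional probability at most $(k\varepsilon)^d$.
\end{lemma}
\begin{proof}
Let the columns of the $m\times d$ matrix $U$ be an orthonormal basis of the real kernel of the other rows. Put $\Sigma_{\mathcal I}=\sum_{r\in\mathcal I}r^\top r$ and $\Sigma=\Sigma_{[m]^k}$. By the Cauchy-Binet formula, the probability is $\det(U^\top\Sigma_{\mathcal I}U)/\det(U^\top\Sigma U)$. The symmetric matrix $\Sigma_{\mathcal I}$ has nonnegative entries and row sums at most $k^2\varepsilon m^{k-1}$, which bounds its norm. By \eqref{eqcov}, all eigenvalues of $\Sigma$ are at least $km^{k-1}$.
\end{proof}

\section{Estimating the kernel of the short rows}

Let $M$ consist of the first $m-T$ rows of $A_m$. By $(*)$, the short rows of $\widetilde A$ have the same law as $M$.

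\subsection{Stopping sets}

As in coding theory \cite{Di}, a set $S\subset[m]$ is a \emph{stopping set} if no row of $M$ has exactly one term in $S$. Unions of stopping sets are stopping sets. For every prime $p$, the support of a vector in $\ker_pM$ is a stopping set.

Given a small constant $\delta>0$, let $S_0$ be the union of all stopping sets of size at most $\delta m$, and let
\[b=|S_0|-|\{\text{rows of $M$ that meet }S_0\}|.\]
A nonsingular matrix obtained by adding $T$ rows to $M$ is \emph{tidy} if exactly $b$ of the new rows meet $S_0$, each in exactly one term. In this case the rows that meet $S_0$, restricted to $S_0$, form a nonsingular square matrix. We call it the \emph{local block}.

\begin{lemma}\label{lemmacomb}
There are constants $\delta,\rho\in(0,1)$, depending only on $k$, such that with $\eta=D^{-\rho/8}$ the following hold with high probability.
\begin{enumerate}[(i)]
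\item We have $|S_0|<5T$ and $b\le3T/4$. Every row of $M$ has zero or two terms in $S_0$, and $A_m$ is tidy.
\item No set of at most $\delta m$ columns is met by half or more of the rows of $A_m$.
\item In every nonempty set of at most $\delta m$ rows of $A_m$, some column occurs exactly once as a term.
\item Let $S$ be a stopping set with complement $Z$. If $|S|>\delta m$ and $|Z|\ge\eta m$, then at least $|S|+\rho|Z|$ rows of $A_m$ meet $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose $\delta$ small first, and then $\rho$. The constants in $O(\delta)$ below do not depend on $\delta$. Write $\theta=T/m$, $s=|S|$, $\alpha=s/m$ and $\beta=1-\alpha$. Given the set of rows of $A_m$, their order is uniform. So the conditional probability that $S$ is a stopping set is at most $\theta^{j_1}$. Therefore, if the expectation in Lemma~\ref{lemmagen} is restricted to the event that $S$ is a stopping set, we may replace $z_1$ by $\theta z_1$ on the right hand side.

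\emph{Part (i).} Define
\[\ex(S)=j_1+\sum_{i\ge2}(i-1)j_i-s.\]
Since $A_m$ is nonsingular, at least $s$ rows meet $S$. Thus $\ex(S)\ge0$, with equality if and only if exactly $s$ rows meet $S$ and none has more than two terms in $S$. We claim that if $\xi>0$, $\omega\ge1$, $\omega\alpha\le\delta$ and $\theta\xi\omega\le\delta$, then
\begin{equation}\label{eqstop}
\EE\sum_{\substack{S\text{ stopping}\\|S|=s}}\xi^{j_1(S)}\omega^{\ex(S)}\le e^{2k}\exp\Big(\frac{\xi T}4-\frac s{10}\Big).
\end{equation}
Use the weights $z_0=1$, $z_1=\theta\xi\omega$ and $z_i=\omega^{i-1}$ for $i\ge2$. They satisfy
\[\omega^{-1}\EE z_{X+1}\le\theta\xi+(1+O(\delta))(k-1)\alpha,\qquad \EE z_X\le1-(1-O(\delta))(k-1)\alpha.\]
As $\binom ms\le m^s/s!$, the left hand side of \eqref{eqstop} is at most
\[e^{2k}\,\frac{\big(\xi T+(1+O(\delta))(k-1)s\big)^s}{s!}\,e^{-(1-O(\delta))(k-1)s}.\]
Apply $w^s/s!\le\kappa^se^{w/\kappa}$ with $\kappa=2(k-1)\ge4$. Since $\log(2k-2)+\frac12-(k-1)<-0.11$ for $k\ge3$, the claim follows for small $\delta$.

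Taking $\xi=\omega=1$ shows that with probability $1-O(e^{-T/4})$ no stopping set has size between $5T$ and $\delta m$. Then the stopping sets of size less than $5T$ are closed under unions, so $|S_0|<5T$. Taking $\xi=3$ and $\omega=1$ shows that in addition $j_1(S_0)\le3T/4$, except with probability $O((e/3)^{3T/4})$.

Next, join two elements of $S_0$ if they are terms of the same row of $A_m$. A connected component $S$ of this graph is a stopping set. Connectivity gives $\sum_{i\ge2}(i-1)j_i\ge s-1$, that is, $j_1\le\ex(S)+1$. Take $\xi=1/T$ and $\omega=\delta m/(5T)\ge T$. If $\ex(S)\ge1$, then $\xi^{j_1}\omega^{\ex(S)}\ge\omega/T^2$. By \eqref{eqstop}, a component with $s<5T$ and $\ex(S)\ge1$ exists with probability $O(T^3/m)$. Summing over the components, we get $\ex(S_0)=0$ with high probability.

Finally, $S_0$ is determined by $M$. When $|S_0|<5T$, the tuples with at least two terms in $S_0$ form a $(5kT/m)$-sparse set. By Lemma~\ref{lemmasparse}, one of the last $T$ rows lies in this set with probability $O(T^2/m)$. Outside of all these exceptional events, $b=j_1(S_0)$ and (i) holds.

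\emph{Part (ii).} It is enough to consider $s=\lfloor\delta m\rfloor$. Take $z_0=1$ and $z_i=e^2$ for $i\ge1$ in Lemma~\ref{lemmagen}. By Markov's inequality, (ii) fails with probability at most $2^me^{2k+O(\delta m)}e^{-m}$.

\emph{Part (iii).} By \eqref{eqcov}, each $r\in[m]^k$ satisfies $r\Sigma^{-1}r^\top\le k/m^{k-1}$. The set of rows of $A_m$ is determinantal with kernel $r\Sigma^{-1}r'^\top$. So, by Hadamard's inequality, it contains $j$ given distinct tuples with probability at most $(k/m^{k-1})^j$. A set of $j$ rows that violates (iii) uses at most $kj/2$ columns. The expected number of such sets is at most
\[\frac1{j!}\binom m{\lfloor kj/2\rfloor}\Big(\frac{kj}2\Big)^{kj}\Big(\frac k{m^{k-1}}\Big)^j\le\left(C\Big(\frac jm\Big)^{k/2-1}\right)^j,\]
with $C=C(k)$. For small $\delta$, the sum over $1\le j\le\delta m$ is $O(m^{-1/2})$.

\emph{Part (iv).} A violation means that $j_0>(1-\rho)\beta m$. Use $z_0=1/(\rho\beta^{k-1})$, $z_1=\theta$ and $z_i=1$ for $i\ge2$. Then
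\[\EE z_{X+1}\le\theta+\alpha(1+(k-2)\beta),\qquad \EE z_X\le(1+\rho)\beta^{k-1}z_0.\]
Put $L=\log(1/\beta)$. Since $\binom ms\le\alpha^{-\alpha m}\beta^{-\beta m}$, Markov's inequality bounds the probability of a violation of size $s$ by
\[e^{2k}\exp\Big(T+\beta m\big[(k-2)(\alpha-L)+\rho+\rho\log(1/\rho)+\rho(k-1)L\big]\Big).\]
From $L\ge\alpha+\alpha^2/2$ and $\alpha>\delta$ we get $L\ge\delta$ and $L-\alpha\ge\delta L/3$. For small $\rho$, the expression in square brackets is therefore at most $-\delta^2/6$. As $\beta m\ge\eta m\ge\sqrt n$, we can sum over $s$.
\end{proof}

From now on $\delta$, $\rho$ and $\eta$ are as in this lemma.

\subsection{All primes simultaneously}

Call a subspace $\mathcal K\subset\FF_p^m$ \emph{wide} if all its nonzero vectors have more than $\delta m$ nonzero coordinates. Two columns $x,x'$ are in the same \emph{class} of $\mathcal K$ if $q_x=q_{x'}$ for all $q\in\mathcal K$. If a short row is orthogonal to $\mathcal K$, then the class of any one of its terms is determined by its other terms.

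\begin{lemma}\label{lemmawide}
With high probability, there is no prime $p$ for which $\ker_pM$ has a wide subspace of dimension $D$ that vanishes on a set of at least $\eta m$ columns.
\end{lemma}
\begin{proof}
Suppose that Lemma~\ref{lemmacomb}(iv) holds and that $\mathcal K$ is such a subspace. Let $Z$ be the set of all columns on which $\mathcal K$ vanishes. As long as some class other than $Z$ has more than $m/D$ elements, replace $\mathcal K$ by its codimension one subspace that vanishes on this class. Each step adds more than $m/D$ elements to $Z$, so there are fewer than $D$ steps. At the end, $\mathcal K\ne0$. Hence $S=[m]\setminus Z$ is a stopping set with $|S|>\delta m$, and each class inside $S$ has at most $m/D$ elements.

At least $|S|+\rho|Z|-T$ rows of $M$ meet $S$. So we can find a set $R$ of $d=\lceil\rho|Z|/2\rceil$ such rows whose restrictions to $S$ lie in the span, modulo $p$, of the restrictions of the other rows of $M$. Let $\mathcal I$ be the set of all tuples that meet $S$ and whose restriction lies in this span. Every element of $\mathcal I$ is orthogonal to $\mathcal K$, so it has at least two terms in $S$. When one term is prescribed, another term thus lies in a class of size at most $m/D$, and this class is determined by the remaining terms. It follows that $\mathcal I$ is $(k/D)$-sparse.

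Now fix $Z$ and the indices in $R$, and condition on the other rows of $A_m$. By Lemma~\ref{lemmaint}(b), there are at most $n^{k+3}$ possibilities for $\mathcal I$ as $p$ varies. Apply Lemma~\ref{lemmasparse} to those that are $(k/D)$-sparse. Writing $z=|Z|$, the total probability is at most
\[\sum_{z\ge\eta m}\binom mz\binom md\,n^{k+3}\Big(\frac{k^2}D\Big)^d\le n^{k+3}\sum_{z\ge\eta m}\left(\frac e\eta\Big(\frac{2ek^2}{\rho\eta D}\Big)^{\rho/2}\right)^z.\]
Since $\eta=D^{-\rho/8}$, the quantity raised to the power $z$ tends to zero. This proves the lemma.
\end{proof}

\begin{lemma}\label{lemmarank}
With high probability, the rows of $M$ are linearly independent modulo every odd prime.
\end{lemma}
\begin{proof}
We first show that with high probability $\dim\ker_pA_m\le D$ for all odd $p$. Assume the conclusions of Lemmas~\ref{lemmacomb} and~\ref{lemmawide}. A vector in $\ker_pA_m$ with at most $\delta m$ nonzero coordinates is supported in $S_0$. The local block is invertible modulo $p$ by Lemma~\ref{lemmaint}(c), so this vector is zero. Thus $\ker_pA_m$ is wide. Also, by Lemma~\ref{lemmacomb}(iii), every nontrivial linear relation modulo $p$ among the rows involves more than $\delta m$ rows.

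Suppose that $\dim\ker_pA_m>D$. By Lemma~\ref{lemmawide}, all classes of $\ker_pA_m$ have fewer than $\eta m$ elements. So the tuples in the row space of $A_m$ modulo $p$ form an $\eta$-sparse set. Deleting a row involved in a relation does not change this row space, and we can do this $D$ times in a row.

Call a sequence of $D$ distinct row indices \emph{flagged} if, for some prime, the tuples in the span of the other rows form an $\eta$-sparse set containing these $D$ rows. We have just found at least $(\delta m)^D$ flagged sequences. On the other hand, by Lemmas~\ref{lemmaint}(b) and~\ref{lemmasparse}, their expected number is at most $m^Dn^{k+3}(k\eta)^D$. So this situation has probability at most $n^{k+3}(k\eta/\delta)^D$, which proves the claim.

The claim and Lemma~\ref{lemmacomb}(iii) do not depend on the order of the rows. Condition on a set of rows for which both hold. Only the fewer than $n^2$ primes dividing $\det A_m$ need to be considered. Fix an odd one, $p$, and delete the last $T$ rows one at a time. Each deleted row is uniform among the remaining rows. As long as the space of relations modulo $p$ is nonzero, a deletion lowers its dimension with probability at least $\delta$. Splitting the deletions into $D$ groups, we see that a relation survives with probability at most $D(1-\delta)^{\lfloor T/D\rfloor}$. A union bound over $p$ finishes the proof.
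\end{proof}

\subsection{Passing to the quotient}

Let $\mathbf g=(g_x)_{x\in V}$ be a family of at most $n$ vectors generating $\ZZ^t$, where $T/4\le t\le T$. Let $g=g_x$ for a uniform random $x\in V$. We call $\mathbf g$ \emph{admissible} if it has the following three properties.
\begin{enumerate}
\item[(A1)] For each good prime $p$ and each affine hyperplane of $\FF_p^t$, the reduction of $g$ lies in the hyperplane with probability at most $1-\delta/2$.
\item[(A2)] For each good prime $p$ and each subspace of $\FF_p^t$ of codimension at least $D$, the reduction of $g$ lies in the subspace with probability at most $2\eta$.
\item[(A3)] Take any finite list of vectors, each a signed sum of at most $K$ of the $g_x$, with repetitions allowed. There are fewer than $n^2$ good primes $p$ for which its rank over $\FF_p$ differs from its rank over $\mathbb Q$.
\end{enumerate}
Let $Y$ be a signed sum of $K$ independent copies of $g$, with exactly $\ell$ minus signs. Let $(Y_1,\dots,Y_t)$ have density proportional to $\det(Y_1,\dots,Y_t)^2$ with respect to the law of $t$ independent copies of $Y$. Put
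\[\Gamma(\mathbf g)=\ZZ^t/\langle Y_1,\dots,Y_t\rangle.\]

\begin{lemma}\label{lemmareduction}
There is an event $\mathcal E$ of probability $1-O(1/T)$ with the following property. Given $\mathcal E$, the law of the odd part of $\cok(\widetilde A)$ is a mixture of the laws of the odd parts of groups $\Gamma(\mathbf g)$ with $\mathbf g$ admissible.
\end{lemma}
\begin{proof}
Call $M$ \emph{regular} if the assertions about $M$ in Lemmas~\ref{lemmacomb}(i), \ref{lemmawide} and~\ref{lemmarank} hold, and no set of at most $\delta m$ columns is met by all rows of $M$. With high probability, $M$ is regular and $A_m$ is tidy. Let $\mathcal E$ be the event that the short rows of $\widetilde A$ form a regular matrix $M$ and that $\widetilde A$ is tidy.

Fix a regular $M$, and put $V=[m]\setminus S_0$ and $v=|V|$. A tidy matrix is block triangular. Its squared determinant depends on each of the $b$ new rows meeting $S_0$ only through the term in $S_0$. For a given value of this term, there are $Lv^{L-1}$ such rows of length $L$. The other $t=T-b$ new rows range over $V^L$. Using $(*)$ for the latter rows, we find that the total weight of the tidy completions of $M$ by long rows is $(a^2v^{K-k})^T$ times that of the tidy completions by short rows. The ratio of the normalizing constants is $(a^2m^{K-k})^T$. Since
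\[(v/m)^{(K-k)T}\ge1-5KT^2/m,\]
the event $\mathcal E$ has high probability.

Condition on $\mathcal E$, on $M$, and on the positions and values of the $b$ long rows that meet $S_0$. Let $M'$ consist of the rows of $M$ that do not meet $S_0$, restricted to $V$. It has $v-t$ rows, and they are independent modulo every odd prime. So $\cok(M')$ is the direct sum of $\ZZ^t$ and a finite $2$-group. Let $g_x\in\ZZ^t$ be the image of $e_x$, for $x\in V$. The images of the other $t$ long rows have the law of $(Y_1,\dots,Y_t)$. By Lemma~\ref{lemmaint}(c), the local block is invertible over $\ZZ[1/2]$. Hence $\cok(\widetilde A)$ and $\Gamma(\mathbf g)$ have the same odd part.

It remains to check admissibility. Let $p$ be a good prime. The quotient of $\FF_p^V$ by the rows of $M'$ is $\FF_p^t$. So (A3) follows from Lemma~\ref{lemmaint}(a), applied to $M'$ with further rows added. Moreover, linear functionals $f$ on $\FF_p^t$ correspond bijectively to vectors $q=(f(g_x))_{x\in V}\in\ker_pM'$.

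For (A1), let $q\ne0$, $z\in\FF_p$ and $S=\{x\in V:q_x\ne z\}$. If $z=0$, then $S\cup S_0$ is a stopping set not contained in $S_0$. If $z\ne0$, then $kz\ne0$, so every row of $M$ meets $S\cup S_0$. In both cases $|S\cup S_0|>\delta m$, and therefore $|S|\ge\delta v/2$.

For (A2), the invertibility of the local block gives a linear map that extends each $q\in\ker_pM'$ to a vector of $\ker_pM$. For $q\ne0$, the support of the extension is a stopping set not contained in $S_0$. Thus the image of this map is wide. Applying Lemma~\ref{lemmawide} to the functionals that vanish on a subspace of codimension at least $D$, we see that this subspace contains $g_x$ for fewer than $\eta m\le2\eta v$ indices $x$.
\end{proof}

\section{Asymptotic estimates -- The proof of Theorem~\ref{thm2}}\label{secasy}

Let $\Gamma_n^*$ be the part of $\cok(\widetilde A)$ of order coprime to $2k$, conditioned on $\mathcal E$. By Lemmas~\ref{lemmaplant} and~\ref{lemmareduction}, $\dtv(\Gamma_n,\Gamma_n^*)=O(1/T)$. Put
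\[\ell_0=\Big\lfloor\frac{\ell-2}{10}\Big\rfloor\qquad\text{and}\qquad Q=(3\eta)^{-2\ell_0/3}.\]
Both $\ell_0$ and $\log(1/\eta)$ are of order $\log n$, so $\log Q$ is of order $\log^2n$. It is enough to prove \eqref{eqmom} and \eqref{eqlarge} with $\Gamma(\mathbf g)$ in place of $\Gamma_n^*$, uniformly over admissible families. Fix such a family $\mathbf g$.

\subsection{Comparing long rows with shorter ones}

Let $g'$ be an independent copy of $g$, and let $W$ be the sum of $\ell_0$ independent copies of $g-g'$. For a character $\chi$ of $\ZZ^t$ of finite order, put
\[\phi(\chi)=|\EE\chi(g)|^2\qquad\text{and}\qquad\psi(\chi)=\EE\chi(W)=\phi(\chi)^{\ell_0}.\]
Throughout this section, $\Lambda$ is a subgroup of $\ZZ^t$ of finite index $N$ coprime to $2k$, and $\Lambda^\perp$ is the group of characters that are trivial on $\Lambda$. Define
\[\pi(\Lambda)=\PP(Y_1,\dots,Y_t\in\Lambda),\qquad\mu(\Lambda)=\PP(W\in\Lambda)=\frac1N\sum_{\chi\in\Lambda^\perp}\psi(\chi),\qquad u(\Lambda)=\sum_{\chi\in\Lambda^\perp}\psi(\chi)^{10}.\]
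Then $1\le u(\Lambda)\le N\mu(\Lambda)$. We call $\Lambda$ \emph{exceptional} if $u(\Lambda)>1+t^{-2}$.

\begin{lemma}\label{lemmafourier}
Write $u=u(\Lambda)$.
\begin{enumerate}[(a)]
\item We have $\pi(\Lambda)\le e^{K^2}(u/N)^t$.
\item If $\Lambda$ is not exceptional, then $\pi(\Lambda)=(1+O(K^2/t))N^{-t}$.
\item Given all $Y_j$ with $j\ne i$, the probability that $Y_i\in\Lambda$ is at most $K^2u/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqcov}, the matrix $\EE Y^\top Y$ is positive definite. Choose a linear automorphism $z\mapsto\tilde z$ of $\RR^t$ with $\EE\tilde Y^\top\tilde Y=I$. By the Cauchy-Binet formula, $\pi(\Lambda)=\det H$, where
\[H=\EE\big[\tilde Y^\top\tilde Y\,\one_{Y\in\Lambda}\big]=\frac1N\sum_{\chi\in\Lambda^\perp}H_\chi,\qquad H_\chi=\EE\big[\tilde Y^\top\tilde Y\,\chi(Y)\big].\]

Write $Y=Z_0+Z_1+\dots+Z_\ell$ with independent summands, where $Z_1,\dots,Z_\ell$ are copies of $g-g'$. These $\ell$ summands are centered, so $\sum_i\EE\tilde Z_i^\top\tilde Z_i=I$. Expand $H_\chi$ into $(\ell+1)^2\le K^2$ terms indexed by pairs $(i,j)$. In each term, the summands other than $Z_i$ and $Z_j$ contribute a scalar factor of modulus at most $\phi(\chi)^{\ell-2}\le\psi(\chi)^{10}$.

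For $i=j$, the remaining factor is $\EE[\tilde Z_i^\top\tilde Z_i\chi(Z_i)]$. It has operator norm at most $1$, and its trace has modulus at most $\EE\|\tilde Z_i\|^2$. For $i\ne j$, the remaining factor is the rank one matrix $\EE[\tilde Z_i\chi(Z_i)]^\top\EE[\tilde Z_j\chi(Z_j)]$. Both vectors have norm at most $1$ by the Cauchy-Schwarz inequality. Therefore
\[\|H_\chi\|\le K^2\psi(\chi)^{10}\qquad\text{and}\qquad|\Tr H_\chi|\le(t+K^2)\psi(\chi)^{10}.\]

Part (a) follows from $\det H\le(\Tr H/t)^t$. The trivial character has $H_\chi=I$, so $\|NH-I\|\le K^2(u-1)$, which gives (b). The probability in (c) is $wHw^\top\le\|H\|$, where $w$ is a unit vector orthogonal to all $\tilde Y_j$ with $j\ne i$.
\end{proof}

\begin{lemma}\label{lemmaswap}
If $\Lambda$ is exceptional, then $\max\big(\pi(\Lambda),N^{-t}\big)\le e^{-\sqrt t}\mu(\Lambda)^t$.
\end{lemma}
\begin{proof}
Put $\varepsilon=t^{-1/4}$ and $u=u(\Lambda)$. We have $e^{K^2}(1+\varepsilon)^{-t}\le e^{-\sqrt t}$. So by Lemma~\ref{lemmafourier}(a), it is enough to prove that $N\mu(\Lambda)\ge(1+\varepsilon)u$. Suppose not, so that $\sum_{\Lambda^\perp}(\psi-\psi^{10})<\varepsilon u$.

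Let $\mathcal B=\{\chi\in\Lambda^\perp:\psi(\chi)\ge0.99\}$. This set contains $1$ and is closed under inversion. Outside of $\mathcal B$ we have $\psi-\psi^{10}\ge\psi/12$, so the sum of $\psi$ over $\Lambda^\perp\setminus\mathcal B$ is at most $12\varepsilon u$. In particular, $u\le|\mathcal B|+12\varepsilon u$. Hence $u\le2|\mathcal B|$ and
\begin{equation}\label{eqoutside}
\sum_{\chi\in\Lambda^\perp\setminus\mathcal B}\psi(\chi)\le24\varepsilon|\mathcal B|.
\end{equation}

Since $2(1-\phi(\chi))=\EE|1-\chi(g-g')|^2$, the function $\sqrt{1-\phi}$ is subadditive. On $\mathcal B$ we have $1-\phi\le-\log(0.99)/\ell_0$. Therefore
\begin{equation}\label{eqBB}
\phi\ge1-\frac1{20\ell_0}\quad\text{ and }\quad\psi\ge\frac12\quad\text{ on the product set }\mathcal B\mathcal B.
\end{equation}
With \eqref{eqoutside}, this gives $|\mathcal B\mathcal B|\le(1+48\varepsilon)|\mathcal B|<\frac32|\mathcal B|$.

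A classical argument of Freiman now shows that $\mathcal B\mathcal B$ is a group. Let $\chi=\chi_1\chi_2^{-1}$ with $\chi_1,\chi_2\in\mathcal B$. The sets $\chi_1\mathcal B$ and $\chi_2\mathcal B$ lie in $\mathcal B\mathcal B$, so $|\chi\mathcal B\cap\mathcal B|>|\mathcal B|/2$. Thus for any $\chi,\chi'\in\mathcal B\mathcal B$ the sets $\chi\mathcal B$ and $\chi'\mathcal B$ intersect, which means that $\chi^{-1}\chi'\in\mathcal B\mathcal B$.

If this group is nontrivial, it has a subgroup of order $p$ for some good prime $p$. The average of $\phi$ over that subgroup is $\PP(f(g)=f(g'))$ for a nonzero linear functional $f$ on $\FF_p^t$. By (A1) this is at most $1-\delta/2$, contrary to \eqref{eqBB}. So $\mathcal B=\{1\}$. Now \eqref{eqoutside} gives $u-1\le(24\varepsilon)^{10}\le t^{-2}$, which is impossible because $\Lambda$ is exceptional.
\end{proof}

To sum $\mu(\Lambda)^t$ over many subgroups, we use the next lemma. Put $t'=t-KD$, and let $W_1,\dots,W_{t'}$ be independent copies of $W$.

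\begin{lemma}\label{lemmasample}
Let $\mathcal S$ be a set of at most $Q$ good primes, and suppose that $\mu(\Lambda)\ge1/Q$. With probability at least $\mu(\Lambda)^t/2$, the vectors $W_1,\dots,W_{t'}$ lie in $\Lambda$ and are linearly independent modulo every $p\in\mathcal S$.
\end{lemma}
\begin{proof}
We claim that if $p$ is good and $U\subset\FF_p^t$ is a subspace of codimension at least $KD$, then
\begin{equation}\label{eqavoid}
\PP(W\in U)\le(3\eta)^{2\ell_0}=Q^{-3}.
\end{equation}
To sample $W$, first draw $2\ell_0$ independent pools, each made of $D$ independent copies of $g$. Then choose one element uniformly from each pool, and add the chosen elements with alternating signs. Let $U_i$ be the span of $U$ and the first $i-1$ pools. Let $f_i$ be the largest fraction of the $i$th pool that lies in a single coset of $U_i$.

Given the pools, make the choices in reverse order. If $W\in U$, then the $i$th choice lies in a coset of $U_i$ determined by the choices from the later pools. Hence $\PP(W\in U)\le\EE\prod_if_i$.

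Now reveal the elements of the pools one by one, starting with the first pool. Call an element \emph{old} if it lies in the span of $U$ and the earlier elements. This span has codimension at least $KD-2\ell_0D\ge D$. So by (A2), each element is old with conditional probability at most $2\eta$. Among the elements of the $i$th pool in one coset of $U_i$, all but the first are old. Thus the expectation of $f_i$ given the earlier pools is at most $1/D+2\eta\le3\eta$. This proves \eqref{eqavoid}.

By \eqref{eqavoid}, given $W_1,\dots,W_{i-1}$, the vector $W_i$ lies in $\Lambda$ and avoids their span modulo every $p\in\mathcal S$ with probability at least $\mu(\Lambda)-Q^{-2}\ge(1-1/Q)\mu(\Lambda)$. The lemma follows because $(1-1/Q)^t\ge1/2$.
\end{proof}

\subsection{The proof of equation \eqref{eqmom}}

Let $1<|G|\le Q$ and $\gcd(|G|,2k)=1$. We have
\[\EE|\Sur(\Gamma(\mathbf g),G)|=\sum_{F\in\Sur(\ZZ^t,G)}\pi(\ker F).\]
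Each $F$ in this sum satisfies $\mu(\ker F)\ge1/|G|\ge1/Q$. If $W_1,\dots,W_{t'}$ are independent modulo all prime divisors of $|G|$, then exactly $|G|^{KD}$ homomorphisms $\ZZ^t\to G$ vanish on them. Summing Lemma~\ref{lemmasample} over $F$, we get
\[\sum_{F\in\Sur(\ZZ^t,G)}\mu(\ker F)^t\le2Q^{KD}.\]
Note that $KD\log Q=O(T^{1/4}\log^3n)=o(\sqrt t)$. So Lemma~\ref{lemmaswap} gives
\[\sum_{\substack{F\in\Sur(\ZZ^t,G)\\ \ker F\text{ exceptional}}}\big(\pi(\ker F)+|G|^{-t}\big)\le4e^{-\sqrt t}Q^{KD}\le e^{-\sqrt t/2}.\]
For all other $F$ we use Lemma~\ref{lemmafourier}(b), and obtain
\[\EE|\Sur(\Gamma(\mathbf g),G)|=\frac{|\Sur(\ZZ^t,G)|}{|G|^t}+O(K^2/t).\]
The group $G$ has at most $|G|$ maximal subgroups, so the fraction lies between $1-Q2^{-t}$ and $1$. This proves \eqref{eqmom}.

\subsection{The proof of equation \eqref{eqlarge}}

All primes $p>\sqrt Q$ are good. Call $\Lambda$ \emph{heavy} if $p\ZZ^t\subset\Lambda\subsetneq\ZZ^t$ for some prime $p>\sqrt Q$, and $u(\Lambda)/N\ge n^{-3}$. We first show that
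\begin{equation}\label{eqheavy}
\PP(\text{some heavy subgroup contains }Y_1,\dots,Y_t)\le e^{-\sqrt t/2}.
\end{equation}
A heavy subgroup has $u(\Lambda)\ge\sqrt Q\,n^{-3}>2$, so it is exceptional. It also has $\mu(\Lambda)\ge n^{-3}\ge1/Q$.

Let $\mathcal Y\subset\ZZ^t$ be the set of all possible values of $Y$ and of $W$, so that $|\mathcal Y|\le2n^K$. Whether $\Lambda$ contains $Y_1,\dots,Y_t$ depends only on $\Lambda\cap\mathcal Y$. Let $\mathcal H$ contain one heavy subgroup for each intersection that occurs. By Lemma~\ref{lemmaswap}, the probability in \eqref{eqheavy} is at most $e^{-\sqrt t}\sum_{\Lambda\in\mathcal H}\mu(\Lambda)^t$.

Suppose that $W_1,\dots,W_{t'}$ lie in $\Lambda\in\mathcal H$ and are independent modulo the prime $p$ belonging to $\Lambda$. Then we can add $KD$ elements of $\mathcal Y$ to this list so that $\Lambda\cap\mathcal Y$ is the set of elements of $\mathcal Y$ in the span of the list modulo $p$. For a fixed list, this set takes at most $n^3|\mathcal Y|$ values as $p$ varies, by (A3) and the argument for Lemma~\ref{lemmaint}(b). So each value of $(W_1,\dots,W_{t'})$ arises in this way for at most $n^3|\mathcal Y|^{KD+1}$ members of $\mathcal H$. Summing Lemma~\ref{lemmasample} over $\mathcal H$ gives
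\[\sum_{\Lambda\in\mathcal H}\mu(\Lambda)^t\le2n^3|\mathcal Y|^{KD+1}=\exp\big(O(T^{1/4}\log^3n)\big),\]
and \eqref{eqheavy} follows.

Now suppose that the $p$-Sylow subgroup of $\Gamma(\mathbf g)$ is not cyclic for some $p>\sqrt Q$. Then $Y_1,\dots,Y_t$ have rank at most $t-2$ modulo $p$. Hence for some $i$, the proper subgroup
\[\Lambda_{i,p}=p\ZZ^t+\langle Y_j:j\ne i\rangle\]
contains all $t$ vectors. By \eqref{eqheavy}, we may assume that it is not heavy.

The vectors $Y_j$ with $j\ne i$ have rank $t-1$ over $\mathbb Q$ and smaller rank modulo $p$. By (A3), $p$ belongs to a set of fewer than $n^2$ primes determined by these vectors. For each such prime for which $\Lambda_{i,p}$ is not heavy, Lemma~\ref{lemmafourier}(c) bounds the conditional probability of $Y_i\in\Lambda_{i,p}$ by $K^2n^{-3}$. The total over $i$ and $p$ is at most $tK^2/n$. This proves \eqref{eqlarge} and completes the proof of Theorem~\ref{thm2}.

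\begin{remark}\label{remark}
The left hand side of \eqref{eqTV} can tend to zero only if $\log y=o(n)$. Indeed, fix $j$. By Mertens' theorem, under $\nu_{\mathcal P}$ the order of the group has at least $j$ prime factors in $(\sqrt y,y]$ with probability bounded away from zero as $y\to\infty$. The order then exceeds $y^{j/2}$, whereas $|\det A_n|\le k^n$.

It is natural to expect that $\log y=o(n)$ is also sufficient. We have proved sufficiency only for $\log y=o(\log^2n)$. Our argument stops there because a long row has at most $n^K=\exp(O(\log^2n))$ possible values. We also do not determine the probability that $|\Gamma_n|$ is squarefree, since \eqref{eqcyc} does not exclude a cyclic Sylow subgroup of order $p^2$ at a very large prime $p$.
\end{remark}

\appendix
\section{Appendix}
\subsection{The proof of Lemma~\ref{lemmasieve}}

Put $R=Q^{1/4}$. We may assume that $\log R/\log y$ exceeds a large absolute constant, since otherwise the bound is trivial. The letters $d$ and $f$ denote positive integers with all prime factors in $\mathcal P$, and $d$ is always squarefree. Let $\gamma(d)$ be the multiplicative function with
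\[\gamma(p)=1-\prod_{j\ge1}(1-p^{-j})\le\frac1{p-1}.\]
We use the fundamental lemma of sieve theory \cite[Lemma 6.3]{IK} in the following form. There are numbers $\lambda_d\in[-1,1]$, supported on $d\le R$, such that $\sum_{d\mid f}\lambda_d\le\one_{f=1}$ for all $f$, and
\begin{equation}\label{eqFL}
\sum_d\lambda_d\gamma(d)\ge\big(1-O(R^{-1/\log y})\big)\prod_{p\in\mathcal P}(1-\gamma(p)).
\end{equation}

Fix a $\mathcal P$-group $H$ with $|H|\le R$. For a function $\Phi$ of a $\mathcal P$-group $L$, write
\[\EE_H\Phi=\EE\sum_{\varphi\in\Sur(\Gamma,H)}\Phi(\ker\varphi).\]
Then $\EE_H\one_{L=0}=|\Aut(H)|\,\PP(\Gamma\simeq H)$.

For $f=\prod p^{r_p}$, let $E_f=\bigoplus\FF_p^{r_p}$, and let $N_f(L)$ be the number of subgroups of $L$ with quotient isomorphic to $E_f$. Sorting these subgroups of $\ker\varphi$ by the corresponding quotient $G$ of $\Gamma$, we get
\[\sum_{\varphi\in\Sur(\Gamma,H)}N_f(\ker\varphi)=\sum_{|G|=f|H|}\frac{|\{\varphi'\in\Sur(G,H):\ker\varphi'\simeq E_f\}|}{|\Aut(G)|}\,|\Sur(\Gamma,G)|.\]
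This identity also holds with $\ZZ^j$ in place of $\Gamma$. Dividing it by $(f|H|)^j$ and letting $j\to\infty$ shows that the nonnegative coefficients on the right add up to $1/|\Aut(E_f)|$. Define
\[X_f=\prod_pp^{\binom{r_p}2}N_{p^{r_p}}\qquad\text{and}\qquad w(f)=\prod_p\prod_{i=1}^{r_p}\frac1{p^i-1}.\]
Since $|GL_r(\FF_p)|=p^{\binom r2}\prod_{i\le r}(p^i-1)$, the hypothesis of the lemma gives
\begin{equation}\label{eqX}
|\EE_HX_f-w(f)|\le\varepsilon w(f)\qquad\text{for }f\le R^3.
\end{equation}

If $L$ has $p$-rank $s$, then $N_{p^r}(L)$ is the Gaussian binomial coefficient $\binom sr_p$. For $s\ge1$, induction on $j$ gives
\[\sum_{r=0}^j(-1)^rp^{\binom r2}\binom sr_p=(-1)^jp^{\binom{j+1}2}\binom{s-1}j_p.\]
Let $I_d(L)$ be the indicator that $d$ divides $|L|$. Since $\binom{s-1}j_p\le\binom s{j+1}_p$, we conclude that
\[I_p=X_p-X_{p^2}+X_{p^3}-\cdots,\]
and that the error of any partial sum is at most the first omitted term in absolute value. Also $I_p\le X_p$. By Euler's identity, $\gamma(p)=w(p)-w(p^2)+w(p^3)-\cdots$.

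Let $d=p_1\cdots p_j\le R$. Expand $I_d=\prod I_{p_i}$ one prime at a time. After the exponents $r_1,\dots,r_{i-1}$ have been chosen, keep the exponents $r_i\ge1$ with $p_1^{r_1}\cdots p_i^{r_i}p_{i+1}\cdots p_j\le R^2$. The error of this truncation is at most $X_f$, where $f$ is the first omitted product. This $f$ lies in $(R^2,R^3]$, and $p_i$ is the last of the primes whose square divides it. So different truncations give different $f$. Writing $\rad f$ for the product of the prime divisors of $f$, we obtain
\[\Big|I_d-\sum_{\substack{\rad f=d\\f\le R^2}}\Big(\prod_{p\mid d}(-1)^{r_p-1}\Big)X_f\Big|\le\sum_{\substack{\rad f=d\\R^2<f\le R^3}}X_f.\]

If $f>R^2$ and $\rad f\le R$, then $f/\rad f>R$. So \eqref{eqX} gives
\[\sum_{d\le R}|\EE_HI_d-\gamma(d)|\le\Big(\varepsilon+\frac3R\Big)\sum_fw(f)\frac f{\rad f}=O\Big(\Big(\varepsilon+\frac1R\Big)\log y\Big).\]
In the last step we used that the sum over $f$ is an Euler product with factors $1+1/p+O(p^{-2})$. Now $\one_{L=0}\ge\sum_d\lambda_dI_d$, and $\prod_{p\in\mathcal P}(1-\gamma(p))^{-1}=O(\log y)$. Together with \eqref{eqFL}, this yields
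\begin{equation}\label{eqlower}
\PP(\Gamma\simeq H)\ge\nu_{\mathcal P}(H)\Big(1-O\big(R^{-1/\log y}+(\varepsilon+1/R)\log^2y\big)\Big)
\end{equation}
uniformly for $|H|\le R$.

It remains to bound the measure of the larger groups. For $\sigma<1$, the sum of $|H|^\sigma/|\Aut(H)|$ over the finite abelian $p$-groups is $\prod_{j\ge1}(1-p^{\sigma-j})^{-1}$, see \cite{CL}. With $\sigma=1/(2\log y)$, we get
\[\sum_H|H|^\sigma\nu_{\mathcal P}(H)=\prod_{p\in\mathcal P}\prod_{j\ge1}\frac{1-p^{-j}}{1-p^{\sigma-j}}=\exp\Big(O\Big(\sigma\sum_{p\le y}\frac{\log p}p\Big)\Big)=O(1).\]
Thus $\nu_{\mathcal P}(|H|>R)=O(Q^{-1/(8\log y)})$. Since
\[\dtv(\Gamma,\nu_{\mathcal P})=\sum_H\max\big(0,\nu_{\mathcal P}(H)-\PP(\Gamma\simeq H)\big),\]
the lemma follows from \eqref{eqlower}.\qed

\end{document}
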